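\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\epsilon}
\def\hf{\tfrac12}

\begin{document}

\title{Difference $L$ operators for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
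To each node of an arbitrary simple Lie algebra we attach a factorized scalar difference operator of finite order annihilated by the screening operators, and we determine its order. The coefficients are ratios of determinants of Kirillov-Reshetikhin $q$-characters, and together they generate the field of $q$-characters. We classify all the factorized operators with this symmetry. It follows that the polynomial form found by Kuniba, Okado, Suzuki and Yamada occurs only for $A^{(1)}_n$ and $C^{(1)}_n$. We also show that their products of binomials for $B^{(1)}_n$ and $D^{(1)}_n$ have no irredundant analogue in any exceptional type.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper constructs and classifies the factorized difference operators attached to the $q$-characters of $U_q(\g^{(1)})$, where $\g$ is any simple Lie algebra.

The ring of $q$-characters is the common kernel of the screening operators $S_a$ \cite{FR,FM}. Call a difference operator {\em invariant} if the $S_a$ annihilate its coefficients. For $C^{(1)}_n$, Kuniba, Okado, Suzuki and Yamada \cite{KOSY} found an invariant operator of order $2n+2$ which splits into first order factors and kills the Baxter function $Q_1$. Their Theorem 2.5 identifies its coefficients with the fundamental $q$-characters, as was known for $A^{(1)}_n$. For $B^{(1)}_n$ and $D^{(1)}_n$ they obtained products of binomials containing an inverse, hence of infinite order. Twisted analogues are due to Tsuboi \cite{T}, and Lee \cite{L} applied these operators to recurrences for ordinary characters.

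Later progress has concerned matrix equations, in the spirit of the difference Drinfeld-Sokolov reduction \cite{FRS,SS}. Ekhammar, Shu and Volin \cite{ESV} note the difficulty of the scalar Baxter equation outside type $A$ and work with vectors of $Q$ functions instead. Francone and Leclerc \cite{FL} proved that a discrete Miura transformation computes the $q$-characters in types $ADE$. Zeitlin \cite{Z} obtained the fundamental $q$-characters in all types, and Bi \cite{Bi} wrote every Kirillov-Reshetikhin $q$-character as a generalized minor. Group and Lie algebra actions behind the screening operators are studied in \cite{Z,Sc}.

We return to scalar operators. Let $G$ be the simply connected, simply laced group obtained by unfolding $\g$. Elimination from the matrix equation yields some scalar equation of finite order. Our results say exactly which ones occur.

\medskip
\noindent
$\bullet$ For every node $a$, the invariant operator $L_a(u)$ of least order killing $Q_a(u)$ is factorized. Its order is $d_aN_a$, where $d_a\in\{1,2,3\}$ and $N_a$ is the dimension of a fundamental representation of $G$. Its coefficients are explicit ratios of determinants of $q$-characters. Conversely, all the fundamental $q$-characters are rational functions of the coefficients of the $L_a(u)$ (Theorem \ref{th:La}).

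\noindent
$\bullet$ The irreducible factorized invariant operators fall into families labeled by the dominant weights of $G$ modulo the diagram automorphism (Theorem \ref{th:class}). The least nontrivial order is the number $N_\g$ in (\ref{eq:table}). In particular the order $2n+2$ of \cite{KOSY} cannot be lowered.

\noindent
$\bullet$ A monic $T$-$Q$ relation with coefficients in the ring of $q$-characters exists only for $A_n$ and $C_n$, whatever its order (Theorem \ref{th:AC}).

\noindent
$\bullet$ An invariant irredundant product of binomials and their inverses with nonconstant coefficients exists if and only if $\g$ is classical (Theorem \ref{th:exc}).

\medskip
\noindent
Irredundant means that nothing cancels when the product is written as one fraction. This holds for all the operators of \cite{KOSY}. We do not settle the case of products with hidden cancellations.

With $r$ the lacing number and $h^\vee$ the dual Coxeter number, the numerical data are as follows. We regard $B_2$ as $C_2$ and $D_3$ as $A_3$.
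\begin{equation}\label{eq:table}
\begin{array}{c|ccccccccc}
\g & A_n & B_n & C_n & D_n & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
G & A_n & A_{2n-1} & D_{n+1} & D_n & E_6 & E_7 & E_8 & E_6 & D_4\\
rh^\vee & n+1 & 4n-2 & 2n+2 & 2n-2 & 12 & 18 & 30 & 18 & 12\\
N_\g & n+1 & 4n & 2n+2 & 2n & 27 & 56 & 248 & 54 & 24
\end{array}
\end{equation}

Section \ref{sec:matrix} recalls the matrix form, for which we claim no novelty. Section \ref{sec:scalar} constructs the scalar operators by elementary difference Galois theory (cf.\ \cite{PS}). Section \ref{sec:class} gives the classification, and Section \ref{sec:exc} treats the exceptional algebras. Appendix \ref{app:proof} proves the matrix form in our conventions. Two lemmas on lattices and on Borel submodules are collected in Appendix \ref{app:lemmas}.

\section{Matrix operators and fundamental $q$-characters}\label{sec:matrix}

Let $\alpha_a$ $(1\le a\le n)$ be the simple roots of $\g$, normalized so that $d_a=(\alpha_a|\alpha_a)$ is $1$ for short roots and $r$ for long ones. We write $a\sim b$ for adjacent nodes and set $\kappa=rh^\vee/2$. Choose $u_a\in\hf\Z$ with $u_a-u_b\equiv(\alpha_a|\alpha_b)\bmod\Z$ for $a\sim b$. We use the independent variables $Q_a(u)$, $u\in u_a+\Z$, and
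\[
Y_a(p)=\frac{Q_a(p-\frac{d_a}{2})}{Q_a(p+\frac{d_a}{2})}.
\]
The variables with arbitrary complex arguments form disjoint translates of this set, and we work with one translate throughout. Let $\cY=\C[Y_a(p)^{\pm1}]$, and let $\cF$ be the field of rational functions in the $Q_a(u)$. The shift $u\mapsto u+1$ is denoted by $\phi$, and $Df=\phi(f)D$. The order of a Laurent polynomial in $D$ is the difference of its extreme exponents.

The screening operator $S_a$ is the derivation with $S_a\cdot Y_b(p)=\delta_{ab}Y_a(p)S_a(p)$, where the symbols $S_a(p)$ obey
\begin{equation}\label{eq:SAS}
S_a(p+d_a)=S_a(p)\prod_{b=a\text{ or }b\sim a}
\frac{Q_b(p+\frac{d_a}2-(\alpha_a|\alpha_b))}{Q_b(p+\frac{d_a}2+(\alpha_a|\alpha_b))}.
\end{equation}
Let $T^{(a)}_m(u)$ be the Kirillov-Reshetikhin $q$-character with highest monomial $Q_a(u-\frac{md_a}2)/Q_a(u+\frac{md_a}2)$, and $T^{(a)}_0=1$. A monomial in $\cY$ is dominant if it has no negative power of a $Y$. We use two known facts.
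\begin{itemize}
\item[(F1)] The common kernel $\cR$ of the $S_a$ in $\cY$ is the polynomial ring in the $T^{(a)}_1(p)$. Each nonzero element of $\cR$ contains a dominant monomial \cite{FR,FM}.
\item[(F2)] The highest monomial of $T^{(a)}_m(u)$ is its only dominant one \cite{FM,N,H}.
\end{itemize}
The fraction field of $\cR$ is denoted by $\cK$.

We unfold the Dynkin diagram as in \cite{FO}. The {\em type} of $Q_a(u)$ is the pair $i=(a,u\bmod d_a)$, and we write $\bar\imath=a$. Let $\Delta$ be the set of types. Join $(a,u)$ and $(b,v)$ if $a\sim b$ and $u-v\equiv(\alpha_a|\alpha_b)\bmod\min(d_a,d_b)$. This is the Dynkin diagram of the group $G$ in (\ref{eq:table}), and $\sigma(a,u)=(a,u+1)$ is an automorphism of order $r$. For $p\in\hf\Z$, let $Q_i[p]$ be the variable $Q_a(u)$ of type $i$ with $u-\frac{d_a}2<p\le u+\frac{d_a}2$. Let $\Delta_p$ be the set of $i$ for which $p=u+\frac{d_a}2$. Then $Q_i[p]/Q_i[p+\hf]$ equals $Y_{\bar\imath}(p)$ for $i\in\Delta_p$ and $1$ otherwise. The vertices of $\Delta_p$ are pairwise nonadjacent, and $\Delta_{p+1}=\sigma\Delta_p$.

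Set $\eta_i(p)=Q_i[p]^{-2}\prod_{j\sim i}Q_j[p]$. For $i\in\Delta_p$, $a=\bar\imath$ and $m_b=\max(1,d_b/d_a)$, one has
\[
\eta_i(p)Y_a(p)=\frac{\prod_{b\sim a}\prod_{k=1}^{m_b}Q_b(p+k-\frac{m_b+1}2)}
{Q_a(p-\frac{d_a}2)Q_a(p+\frac{d_a}2)},
\]
and this solves (\ref{eq:SAS}). Let $S_i:\mathrm{Frac}\,\cY\to\cF$ be the derivation obtained from $S_a$ by giving $S_a(p)$ this value when $i\in\Delta_p$, and the value $0$ otherwise. The relation (\ref{eq:SAS}) leaves one free symbol for each type. Hence $S_a\cdot f=0$ if and only if $S_if=0$ for all $i$ with $\bar\imath=a$.

Fix Chevalley generators $E_i,F_i$ for $G$, with torus $H$, unipotent subgroups $N_\pm$ and embeddings $\varphi_i:SL_2\to G$. Put $y_i(t)=\exp(tF_i)$. We form $G\rtimes\langle\sigma\rangle$ with $\sigma\varphi_i\sigma^{-1}=\varphi_{\sigma i}$. Let $V(\la)$ be the irreducible $G$-module with highest vector $v_\la$. For a fundamental weight $\varpi_i$ we write $V_i$ and $v_i$, and $v_i^*\in V_i^*$ is the weight vector dual to $v_i$. Define
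\[
M(p)=\prod_{i\in\Delta_p}\varphi_i\begin{pmatrix}Y_{\bar\imath}(p)&-1\\0&Y_{\bar\imath}(p)^{-1}\end{pmatrix},\qquad
\cT(p)=\prod_{i\in\Delta_p}\varphi_i\begin{pmatrix}T^{(\bar\imath)}_1(p)&-1\\1&0\end{pmatrix}.
\]
For $p\le p'$ put $\cT(p,p')=\cT(p)\cT(p+\hf)\cdots\cT(p'-\hf)$ and $\cT(p',p)=\cT(p,p')^{-1}$, and likewise for $M$. Note that $\sigma\phi(\cT(p))\sigma^{-1}=\cT(p+1)$.

\begin{lemma}\label{lem:w0}
As the $T^{(a)}_1$ range over all complex values, $\cT(p,p+\kappa)$ ranges over $\dot w_0N_-$, and it equals $\dot w_0$ when they vanish. Here $\dot w_0$ is the standard lift of the longest element. For large $p'-p$, $\cT(p,p')$ is a generic point of $G$ over $\C$.
\end{lemma}
\begin{proof}
We claim that $\Delta_p,\Delta_{p+1/2},\ldots,\Delta_{p+\kappa-1/2}$ spell a reduced word for $w_0$. For $r=1$ this is \cite[Ch.~V, \S6, Ex.~2]{Bo}. For $r>1$, the product of the reflections in $\Delta_p$ and $\Delta_{p+1/2}$ with $\sigma$ is a twisted Coxeter element. Its characteristic polynomial is $x^{2n-1}+1$, $x^{n+1}+1$, $x^6-x^3+1$, $x^4-x^2+1$ for $\g=B_n,C_n,F_4,G_2$ respectively \cite[\S7]{Sp}. So its $\kappa$th power is $-1$, and the word represents $w_0$. It is reduced since $G$ has $n\kappa$ positive roots.

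Each factor of $\cT(p)$ has the form $\dot s_iy_i(-t)$. Moving the $\dot s_i$ to the left gives $\dot w_0$ times a product over all the negative root subgroups. The last assertion follows because $\dot w_0^2$ is central and $G=(N_+N_-)^k$ for some $k$.
\end{proof}

The following is the Miura transformation of \cite{FL,Z} in our conventions. See also \cite{Bi} for (\ref{eq:KR}). A proof is given in Appendix \ref{app:proof}.

\begin{proposition}\label{pr:miura}
There are $R(p)\in N_-(\cY)$ such that
\begin{align}
&\cT(p)=R(p)M(p)R(p+\hf)^{-1},\label{eq:gauge}\\
&S_iR(p)=-\eta_i(p)R(p)F_i.\label{eq:SR}
\end{align}
If $p\le p'$, $Q_i[p]=Q_a(u)$ and $Q_i[p']=Q_a(u+md_a)$, then
\begin{equation}\label{eq:KR}
\langle v_i^*,\cT(p,p')v_i\rangle=T^{(a)}_m(u+\tfrac{md_a}2).
\end{equation}
\end{proposition}

Define $h(p)\in H$ by $\varpi_i(h(p))=Q_i[p]$, and put $b=R(0)h(0)$. We have $M(p)h(p+\hf)\in h(p)N_+$. So (\ref{eq:gauge}) gives $\cT(p,0)b\in R(p)h(p)N_+$, and
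\begin{equation}\label{eq:Qminor}
Q_i[p]=\langle v_i^*,\cT(p,0)\,b\,v_i\rangle .
\end{equation}

\begin{lemma}\label{lem:generic}
The point $b$ is generic in $N_-H$ over $\cK$, and $\cF=\cK(b)$. The common kernel of the screening operators in $\mathrm{Frac}\,\cY$ is $\cK$.
\end{lemma}
\begin{proof}
By (\ref{eq:Qminor}), $\cF=\cK(b)$ and $\mathrm{Frac}\,\cY=\cK(R(0))$. By (\ref{eq:SR}), $S_i$ acts on functions of $R(0)$ as a nonzero multiple of the left invariant vector field $F_i$. These fields generate $\mathrm{Lie}\,N_-$. Hence the ideal of $R(0)$ in $\cK[N_-]$ is $N_-$-stable, so it is zero, and the common kernel is $\cK$. Finally, the $Q_i[0]$ are algebraically independent over $\cY$.
\end{proof}

Thus an operator is invariant exactly when its coefficients lie in $\cK$.

\section{Scalar operators $L_a(u)$}\label{sec:scalar}

Take $n_+$ generic in $N_+$ over $\cF$, and put $g=bn_+$ and $g(p)=\cT(p,0)g$. Then $\cE=\cK(g)$ is the function field of $G$ over $\cK$. The group $G$ acts on it by right translation, and $\cF=\cE^{N_+}$. We extend $\phi$ from $\cK$ to $\cE$ by $\phi(g)=\sigma^{-1}g(1)\sigma$. Then $\phi(g(p))=\sigma^{-1}g(p+1)\sigma$. By (\ref{eq:Qminor}), this extension agrees with the shift on $\cF$.

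Let $W$ be a finite dimensional $G\rtimes\langle\sigma\rangle$-module. We let $D$ act on $\cE\otimes W$ by $D\xi=\cT(0,1)\sigma\phi(\xi)$. This preserves $\cK\otimes W$. For $\xi\in\cE\otimes W^*$ and $\xi'\in\cE\otimes W$ one has
\begin{equation}\label{eq:Dg}
D(g\xi')=g\sigma\phi(\xi'),\qquad \phi\langle\xi,\xi'\rangle=\langle D\xi,D\xi'\rangle .
\end{equation}

\begin{lemma}\label{lem:galois}
Let $m\ge1$. Every $D^m$-stable subspace of $\cE\otimes W$ equals $g(\cE\otimes U)$ for a $\sigma^m$-stable subspace $U\subset W$. If it is spanned by vectors whose coordinates are fixed by a subgroup $G'\subset G$, then $U$ is $G'$-stable.
\end{lemma}
\begin{proof}
We first show that an element $f\in\cE$ fixed by a positive power of $\phi$ is constant. For some $p<p'$ it lies in the field $\cE_1$ generated by $g(p')$ and the $T^{(a)}_1$ with arguments in $[p,p')$. It then lies in $\phi^k\cE_1$ for arbitrarily large $k$. The latter field is generated by $g(p+k)=\cT(p',p+k)^{-1}g(p')$ and the $T^{(a)}_1$ with arguments in $[p+k,p'+k)$. The factor $\cT(p',p+k)$ involves other, independent variables, and it is generic by Lemma \ref{lem:w0}. So $\cE_1$ and $\phi^k\cE_1$ are algebraically independent over $\C$, and $f\in\C$.

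Now multiply the given subspace by $g^{-1}$. By (\ref{eq:Dg}) the result is stable under $\sigma^m\phi^m$, hence under $\phi^{mr}$. Its reduced echelon basis is therefore constant, which gives $U$. The last hypothesis says that $gg'(\cE\otimes U)=g(\cE\otimes U)$ for $g'\in G'$.
\end{proof}

Consider the ring
\[
\cA=\cK[G]^{N_+}=\bigoplus_\la\cA_\la\subset\cF,\qquad
\cA_\la=\{\langle\xi,gv_\la\rangle\mid\xi\in\cK\otimes V(\la)^*\}.
\]
It is factorial with unit group $\cK^\times$, since $\C[G]^{N_+}$ is factorial \cite[Theorem 3.17]{PV} and $\cK$ is purely transcendental over $\C$. Let $[\la]$ be the $\sigma$-orbit of $\la$. Put $\cA_{[\la]}=\bigoplus_{\mu\in[\la]}\cA_\mu$ and $W_\la=\bigoplus_{\mu\in[\la]}V(\mu)$, with $\sigma v_\mu=v_{\sigma\mu}$.

\begin{proposition}\label{pr:simple}
The $\cK[D^{\pm1}]$-modules $\cA_{[\la]}\simeq\cK\otimes W_\la^*$ are simple and pairwise nonisomorphic. The $Q_a(u)$ are pairwise nonassociate primes of $\cA$, and they generate $\cA$ over $\cK$.
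\end{proposition}
\begin{proof}
The isomorphism is $\xi\mapsto\langle\xi,g\sum_{\mu\in[\la]}v_\mu\rangle$, by (\ref{eq:Dg}). Lemma \ref{lem:galois} with $G'=G$ gives simplicity. Applied to the graph of an isomorphism, it shows that different orbits give different modules. It also shows that $\cA_{\varpi_i}$ is simple under $D^m$ whenever $\sigma^mi=i$, $m\ge1$. The variables of type $i$ lie in $\cA_{\varpi_i}$ by (\ref{eq:Qminor}). So they span it, and no two are proportional. They are irreducible because their degree is a fundamental weight. The $\cA_{\varpi_i}$ generate $\cA$.
\end{proof}

We call an operator {\em factorized} if it is a product of operators $1-xD$ with $x\in\cF^\times$.

\begin{theorem}[All linear $T$-$Q$ relations]\label{th:order}
A nonzero $f\in\cF$ is killed by a nonzero operator in $\cK[D]$ if and only if $f\in\cA$. In that case the operator $L_f$ of least order with $L_ff=0$ and constant term $1$ is factorized. Its order is $\sum\dim W_\la$, summed over the orbits $[\la]$ in which $f$ has a nonzero component.
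\end{theorem}
\begin{proof}
Suppose that the shifts of $f$ span a finite dimensional $\cK$-space. The least common denominator $s\in\cA$ of this space satisfies $\phi(s)\in\cK s$. The only one dimensional submodule of $\cA$ is $\cK$, so $f\in\cA$.

Conversely let $f\in\cA$. By Proposition \ref{pr:simple}, it generates the sum of those $\cA_{[\la]}$ in which it has a nonzero component. This gives the order. Each $W_\la^*$ has a complete flag $(U_k)$ stable under $N_+$ and $\sigma$, obtained by refining the filtration by height. The spaces $b(\cF\otimes U_k)$ are $D$-stable. Thus all the composition factors of $\cF[D^{\pm1}]/\cF[D^{\pm1}]L_f$ have dimension one, which means that $L_f$ is factorized.
\end{proof}

We define $L_a(u)=L_f$ for $f=Q_a(u)$. Write $Q_a(u)=Q_i[p]$, $d=d_a$ and $N=N_a=\dim V_i$, and set
\[
\xi_j=\cT(0,p+jd)v_i^*,\qquad t_{jk}=T^{(a)}_{k-j}\bigl(u+\tfrac{(j+k)d}2\bigr)\quad(j\le k).
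\]
Choose a basis $v^{(1)}=v_i,\ldots,v^{(N)}$ of $V_i$ such that $\sigma^dv^{(l)}=\zeta_lv^{(l)}$ and each initial segment spans an $N_+$-stable subspace. With $w_l(j)=\langle\xi_j,gv^{(l)}\rangle$, the Casorati determinants $[j_1,\ldots,j_k]=\det(w_l(j_m))_{1\le l,m\le k}$ are $N_+$-invariant, so they lie in $\cA$.

\begin{theorem}\label{th:La}
The invariant operator $L_a(u)$ has order $dN$, and
\begin{align}
L_a(u)&=\sum_{j=0}^N(-1)^j
\frac{\det(t_{lk})_{0\le l\le N,\ l\ne j;\ N\le k<2N}}{\det(t_{lk})_{1\le l\le N;\ N\le k<2N}}\,D^{jd}\label{eq:Ldet}\\
&=(1-x_ND^d)\cdots(1-x_1D^d),\qquad
x_k=\frac{[0,\ldots,k-1][2,\ldots,k]}{[1,\ldots,k][1,\ldots,k-1]}.\label{eq:Lfac}
\end{align}
The coefficients of all the $L_a(u)$ generate the field $\cK$.
\end{theorem}
\begin{proof}
The order is given by Theorem \ref{th:order}. We have $\langle\xi_j,gv_i\rangle=Q_a(u+jd)$ and $D^d\xi_j=\xi_{j+1}$. Since $\cK\otimes V_i^*$ is simple under $D^d$, any $N$ consecutive $\xi_j$ form a basis. The coefficients of $L_a(u)$ are those of the linear relation among $\xi_0,\ldots,\xi_N$. In the same way, the vectors $\cT(0,p+kd)v_i$ with $N\le k<2N$ form a basis of $\cK\otimes V_i$. Their pairings with the $\xi_j$ are the $t_{jk}$, by (\ref{eq:KR}). Cramer's rule gives (\ref{eq:Ldet}).

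The factorization is the usual Casorati argument, as in \cite[Appendix B]{KOSY}. Restrict the $\xi_j$ to the $D^d$-stable span of $gv^{(1)},\ldots,gv^{(k)}$. They form one orbit of $D^d$ and span the dual space. Hence $[j,\ldots,j+k-1]\ne0$. Let $cD^{md}$ send a sequence $w$ to $(\phi^{jd}(c)w(j+m))_j$. Since $\phi^dw_l(j)=\zeta_lw_l(j+1)$, the map $\phi^d$ shifts the indices in a ratio of Casorati determinants of equal size. So there is a unique polynomial $L^{(k)}$ of degree $k$ in $D^d$, with constant term $1$, that kills $w_1,\ldots,w_k$. We have
\[
(L^{(k-1)}w_k)(j)=(-1)^{k-1}\frac{[j,\ldots,j+k-1]}{[j+1,\ldots,j+k-1]}.
\]
Therefore $L^{(k)}=(1-x_kD^d)L^{(k-1)}$, and $L^{(N)}=L_a(u)$.

For the last assertion, let $\gamma$ be a $\C$-automorphism of the algebraic closure $\overline\cK$ fixing all the coefficients. It suffices to show that $\gamma$ fixes the $T^{(a)}_1(p)$. The vectors $\cT(0,p)v_i^*$ and their images under $\gamma$ satisfy the same recurrence of order $\dim V_i$. So there are invertible linear maps $A_i$ with
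\[
\gamma(\cT(0,p))v_i^*=A_i\cT(0,p)v_i^*\qquad\text{for all }p.
\]
The points $\cT(0,p)$ are Zariski dense in $G(\overline\cK)$. Indeed, by Lemma \ref{lem:w0} they are eventually generic over any given finitely generated subfield. Hence $(A_i)_i$ preserves the flag variety in $\prod_i\mathbb P(V_i^*)$. An automorphism of the flag variety acting trivially on the Picard group comes from $G$ \cite{D}. So there is $g_0\in G(\overline\cK)$ such that each $A_i$ is a scalar multiple of $g_0$. The stabilizer of $(v_i^*)_i$ is $N_-$, whence $\gamma(\cT(0,p))=g_0\cT(0,p)\,t\,y(p)$ with $y(p)\in N_-$ and a fixed $t\in H$. Then
\[
\gamma(\cT(p,p'))=y(p)^{-1}t^{-1}\cT(p,p')\,t\,y(p').
\]
Take $p'=p+\kappa$. Lemma \ref{lem:w0} and the uniqueness in the Bruhat decomposition give $y(p)=1$. Thus $\gamma(\cT(p))=t^{-1}\cT(p)t$, and $\gamma$ fixes $\langle v_i^*,\cT(p)v_i\rangle=T^{(\bar\imath)}_1(p)$ for $i\in\Delta_p$.
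\end{proof}

\begin{example}
For $C_n$ and $a=1$, $V_i$ is the vector representation of $D_{n+1}$. By uniqueness, $-L_1(u)$ is the operator of \cite{KOSY}. Here $\sigma$ acts as a reflection, so exactly one $\zeta_l$ is $-1$. This accounts for the single minus sign among their factors. For $B_n$ and $D_n$, the operator $L_1(u)$ replaces their infinite series by a product of $2n$ factors.
\end{example}

\section{Classification of factorized operators}\label{sec:class}

For $\rho\in\cK^\times$, let $L\mapsto L^\rho$ be the automorphism of $\cF[D^{\pm1}]$ that fixes $\cF$ and sends $D$ to $\rho D$.

\begin{theorem}\label{th:class}
\begin{itemize}
\item[(i)] Let $0\ne L\in\cK[D]$ have a right factor $1-xD$ with $x\in\cF^\times$. Then $x=\rho f/\phi(f)$ for some $\rho\in\cK^\times$ and $f\in\cA$, and $L^\rho_f$ is a right factor of $L$. If $x\notin\cK$, the order of $L$ is at least $N_\g$. This bound is attained.
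\item[(ii)] The factorized operators that are irreducible in $\cK[D]$ are exactly the $L_f^\rho$ with $0\ne f\in\cA_{[\la]}$. Such an operator has order $\dim W_\la$. Every factorized invariant operator is a product of these.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We may assume that $L=\sum_{j=0}^Nc_jD^j$ with $c_0c_N\ne0$. Put $\pi_0=1$ and $\pi_{j+1}=x^{-1}\phi(\pi_j)$. Then $D^j\equiv\pi_j$ modulo $\cF[D](1-xD)$, so $\sum c_j\pi_j=0$. Choose $f$ such that $f\pi_0,\ldots,f\pi_{N-1}$ lie in $\cA$ and have no common divisor. The elements $f\pi_1,\ldots,f\pi_N$ span the same $\cK$-space, so they have the same property. On the other hand,
\[
f\pi_{j+1}=\frac{f}{x\phi(f)}\,\phi(f\pi_j).
\]
Hence $f/(x\phi(f))$ is a unit $\rho^{-1}$ of $\cA$. Now $L^{1/\rho}$ kills $f$, so it is a left multiple of $L_f$. If $x\notin\cK$, then $f\notin\cK$, and the order is at least $\min_{\la\ne0}\dim W_\la$. The dimensions of the smallest representations of $G$ show that this minimum is $N_\g$ and is attained at a fundamental weight.

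(ii) By Proposition \ref{pr:simple}, $L_f$ is irreducible if and only if $f$ lies in one $\cA_{[\la]}$. By the Jordan-H\"older theorem, the irreducible factors in $\cK[D]$ of a factorized operator, normalized to have constant term $1$, are factorized. Now apply (i).
\end{proof}

From here on, a {\em monomial} means a nonzero constant times a Laurent monomial in the $Q_a(u)$. These variables are distinct primes of $\cA$ permuted by $\phi$. This has two consequences. First, a monomial in $\cA$ has no negative exponent. Second, suppose that a monomial $x$ equals $\rho s/\phi^m(s)$ with $\rho\in\cK^\times$ and $s\in\cF^\times$. Then
\begin{equation}\label{eq:mono}
x=c\,f/\phi^m(f)\qquad\text{with $c\in\C^\times$ and a monomial $f$}.
\end{equation}
Indeed, take for $f$ the part of $s$ made of those primes, and compare exponents.

\begin{theorem}\label{th:AC}
Let $L\in\cR[D]$ have lowest or highest coefficient $1$. Suppose that $Lf=0$ for some $f\in\cF\setminus\cK$. Then $\g$ is $A_n$ or $C_n$. If $f$ is a monomial, it is a multiple of some $Q_a(u)$, where $(\g,a)$ is $(A_n,1)$, $(A_n,n)$ or $(C_n,1)$.
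\end{theorem}
\begin{proof}
We have $f\in\cA$. Let $\xi\in\cK\otimes W$, $W=W_\la^*$, be a nonzero component of $f$ with $\la\ne0$. Then $L\xi=0$. So for $\ep=-1$ or $\ep=1$, the module $\La=\sum_{j\ge0}\cR D^{\ep j}\xi$ is finitely generated. Let $s\in\cR$ be the least common denominator of the coordinates of $\xi$. All the $\phi^{\ep j}(s)$ divide one nonzero polynomial. Hence $s$ is constant and $\La\subset\cR\otimes W$.

The determinants of $\dim W$ vectors of $\La$ generate a finitely generated ideal $J$ with $\phi^\ep J\subset J$. It is nonzero because $\cK\otimes W$ is simple. By Lemma \ref{lem:lattice}(i), $J=\cR$. Now set all the $T^{(a)}_1(p)$ to zero. Then $D$ becomes a linear map $\tau$ of $W$, and $\xi$ becomes a cyclic vector for $\tau$. By Lemma \ref{lem:w0}, $\tau^{2\kappa}=\dot w_0^2$. This element is central in $G\rtimes\langle\sigma\rangle$, so it acts as a scalar. Therefore
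\[
N_\g\le\dim W\le2\kappa=rh^\vee .
\]
By (\ref{eq:table}), $\g$ is $A_n$ or $C_n$, and $W$ is the vector representation of $G$ or its dual. A monomial in $\cA$ of fundamental degree is a multiple of one variable.
\end{proof}

\begin{corollary}[Uniqueness of the $A^{(1)}_n$ and $C^{(1)}_n$ operators]\label{co:unique}
Let $L=(1-x_lD)\cdots(1-x_1D)$ be invariant, where the $x_k$ are monomials and $x_1$ is not constant. Then $L$ has a right factor $L_a(u)^c$ with $c\in\C^\times$ and $(\g,a)$ as in Theorem \ref{th:AC}.
\end{corollary}
\begin{proof}
The coefficients of $L$ are Laurent polynomials in the $Q_a(u)$ that lie in $\cK$. So they lie in $\cY$, and in $\cR$ by (F1). By Theorem \ref{th:class} and (\ref{eq:mono}), $x_1=cf/\phi(f)$ with a nonconstant monomial $f$. Apply Theorem \ref{th:AC} to $L^{1/c}$ and $f$.
\end{proof}

\section{$E^{(1)}_n$, $F^{(1)}_4$ and $G^{(1)}_2$ cases}\label{sec:exc}

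The $B^{(1)}_n$ and $D^{(1)}_n$ operators of \cite{KOSY} escape Corollary \ref{co:unique} by containing an inverse. We therefore consider all products
\begin{equation}\label{eq:prod}
L=X_l\cdots X_1,\qquad X_k=(1-x_kD^{m_k})^{\ep_k},
\end{equation}
where $\ep_k=\pm1$, $m_k\ge1$ and the $x_k$ are monomials. Let $\cD=\cF[D^{\pm1}]\subset\cF((D))$. Write $L=L_-^{-1}L_+$ with $L_\pm\in\cD$ of least order. We call (\ref{eq:prod}) {\em irredundant} if $L_\pm$ has order $\sum_{\ep_k=\pm1}m_k$. The two conditions are equivalent, because the difference of the orders is always $\sum\ep_km_k$.

\begin{theorem}\label{th:exc}
An invariant irredundant product (\ref{eq:prod}) with $L\notin\C(D)$ exists if and only if $\g$ is classical.
\end{theorem}

We begin with some preparation. The orders of $L_+$ and $L_-$ are the dimensions of the modules
\[
Z=(\cD+\cD L)/\cD L\simeq\cD/\cD L_+,\qquad Z'=(\cD+\cD L)/\cD\simeq\cD/\cD L_-.
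\]
Put $P_k=X_k\cdots X_1$, $P_0=1$ and
\[
Z_k=\Bigl(\sum_{j\ge k}\cD P_j\Bigr)/\cD L,\quad
Z'_k=\Bigl(\sum_{j\le k}\cD P_j\Bigr)/\cD,\quad
\cN_k=\cD/\cD(1-x_kD^{m_k}).
\]
If $\ep_k=1$, then $Z_{k-1}/Z_k$ is a quotient of $\cN_k$ and $Z'_k=Z'_{k-1}$. If $\ep_k=-1$, then $Z'_k/Z'_{k-1}$ is a quotient of $\cN_k$ and $Z_{k-1}=Z_k$. Also $Z\subset Z_0$ and $Z'\subset Z'_l$. For an irredundant product, a count of dimensions shows that $Z=Z_0$, that $Z'=Z'_l$, and that each of these quotients is $\cN_k$ itself. If $L$ is invariant, then $Z$, $Z'$ and $L_\pm$ are defined over $\cK$.

\begin{lemma}\label{lem:split}
If (\ref{eq:prod}) is invariant and irredundant, then $X_k=f_k(1-c_kD^{m_k})^{\ep_k}f_k^{-1}$ with $c_k\in\C^\times$ and monomials $f_k$.
\end{lemma}
\begin{proof}
Let $V$ be a finite dimensional $\cK[D^{\pm1}]$-module. A $D^m$-stable line in $\cF\otimes V$ has a generator $\xi$ whose coordinates lie in $\cA$ and have no common divisor. The vector $D^m\xi$ has the same property, so $D^m\xi\in\cK\xi$. A one dimensional $D^m$-subquotient of $\cF\otimes V$ is the ratio of two stable lines in exterior powers. So it also has a generator with $D^m\xi\in\cK\xi$. Apply this with $m=m_k$ to the line through $1\in\cN_k$, and use (\ref{eq:mono}).
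\end{proof}

After splitting the polynomials $1-c_kD^{m_k}$, we may thus assume that
\begin{equation}\label{eq:first}
m_k=1,\qquad x_k=c_kf_k/\phi(f_k).
\end{equation}
The {\em weight} of a monomial is the vector in $\Z^n$ of its total degrees in $Q_1,\ldots,Q_n$. It is the character by which the fixed torus $H^\sigma$ acts on it. Let $\mu_k$ be the weight of $f_k$. Let $\cO$ be the ring of Laurent polynomials in the ratios $Q_a(u)/Q_a(u+1)$. Its fraction field is $\cF_0=\cE^{H^\sigma N_+}$, and it contains $\cK$ and the $x_k$. Unless stated otherwise, we now take the above modules over $\cF_0$.

A one dimensional module has weight $\mu$ if it has a generator with $D\xi=c(f/\phi(f))\xi$, where $c\in\C^\times$ and $f$ is a monomial of weight $\mu$. This is well defined, since the only eigenvectors of $\phi$ in $\cF$ are the constants. Thus $\cN_k$ has weight $-\mu_k$.

\begin{lemma}\label{lem:line}
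Assume that the product is irredundant and of the form (\ref{eq:first}). Suppose that $Z/Z_k$ (resp.\ $Z'_k$) has a subquotient $\cN_j\oplus\cN_{j'}$ with $\mu_j\ne\mu_{j'}$. Then the line through $\mu_j$ and $\mu_{j'}$ contains some $\mu_m$ with $m\le k$ and $\ep_m=-1$ (resp.\ $\ep_m=1$).
\end{lemma}
\begin{proof}
Let $w_m$ $(0\le m\le k)$ be the image of $P_m$ in $Z/Z_k$. Then $w_k=0$, and
\begin{equation}\label{eq:chain}
w_m=(1-x_mD)w_{m-1}\quad(\ep_m=1),\qquad w_{m-1}=(1-x_mD)w_m\quad(\ep_m=-1).
\end{equation}
The $x_m$ are units of $\cO$. By descending induction on $m$, the module $\sum_{m'\ge m}\cO w_{m'}$ is stable under $D^{\pm1}$. So $\La=\sum_m\cO w_m$ is a lattice in the sense of Lemma \ref{lem:lattice}.

For $z\in(\C^\times)^n$, specialize every $Q_a(u)/Q_a(u+1)$ to $z_a$. Then $x_m$ becomes $c_mz^{\mu_m}$. Suppose that the conclusion fails. Then for $m\le k$ with $\ep_m=-1$, the function $z^{\mu_m-\mu_j}$ is nonconstant on each component of the hypersurface $c_jz^{\mu_j}=c_{j'}z^{\mu_{j'}}$. So we can choose $z$ on this hypersurface such that the common value $\theta$ differs from all these $c_mz^{\mu_m}$.

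Let $\La_z$ be the fiber of $\La$. By (\ref{eq:chain}), $\La_z/(1-\theta D)\La_z$ is spanned by $w_0$. So $D$ has at most one Jordan block with eigenvalue $\theta^{-1}$ on $\La_z$. But by Lemma \ref{lem:lattice}(ii), $\La_z$ has a two dimensional subquotient on which $D=\theta^{-1}$. This is a contradiction. For $Z'_k$ we have $w_0=0$, and the same argument applies to the reversed chain.
\end{proof}

Call a subspace of $W_\la$ {\em admissible} if it is stable under $N_+$, $H^\sigma$ and $\sigma$. Its weights are taken with respect to $H^\sigma$. Let $\bar\alpha_a$ be the restrictions of the simple roots of $G$. The height is the linear function equal to $1$ on each $\bar\alpha_a$. For $\g=E_n$ or $F_4$, let $\Gamma$ be the half space of height $\ge0$. For $\g=G_2$, let $\Gamma$ be the closed cone spanned by the $\bar\alpha_a$. An admissible subspace is {\em thin} if its weights lie in $\Gamma$ and distinct weights have distinct heights.

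\begin{proof}[Proof of Theorem \ref{th:exc}]
For $A_n$ and $C_n$, the known operators have monomial factors and no inverse. For $B_n$ and $D_n$, take the invariant operators of \cite[Propositions 5.1 and 5.2]{KOSY}, with $u$ rescaled for $D_n$. They split as in (\ref{eq:first}), with $\mu_k=0$ exactly when $\ep_k=-1$. In the Grothendieck group, $[Z]-[Z']$ is the index of $\cD L$ in $\cD$. It is additive in $L$, so it equals $\sum\ep_k[\cN_k]$. No two terms cancel, and hence these products are irredundant.

Now let $\g$ be exceptional. Suppose that $L\notin\C(D)$ is invariant, irredundant and of the form (\ref{eq:first}).

{\em Step 1. We may assume $\mu_1\ne0$.} The number $\dim Z$ is subadditive in $L$. So a constant factor $X_1$ can be dropped without affecting the hypotheses, and we may assume that $f_1$ is not constant. If $\ep_1=1$, the map $Z\to Z/Z_1=\cN_1$ shows that $1-x_1D$ is a right factor of $L_+$. Then $f_1$ is killed by an invariant operator. If $\ep_1=-1$, then $Z'=Z'_l$ gives
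\[
X_1=\sum_{j\ge0}c_1^jf_1\phi^j(f_1^{-1})D^j\in\cD+\cD L .
\]
So the $\phi^j(f_1^{-1})$ span a finite dimensional $\cK$-space. In both cases $f_1^{\ep_1}\in\cA$ by Theorem \ref{th:order}. It has no negative exponent, whence $\mu_1\ne0$.

{\em Step 2. The composition factors over $\cK$.} Over $\cF$, the modules $Z$ and $Z'$ have one dimensional composition factors. By Theorem \ref{th:class}, each of their composition factors over $\cK$ is therefore some $\cK\otimes W_\la$, with $D$ multiplied by $\rho^{-1}\in\cK^\times$. Over $\cF$, the line through $g\sum_{\mu\in[\la]}v_\mu$ is isomorphic to some $\cN_k$. So $\rho=c_ks/\phi(s)$ with $s\in\cF^\times$. Then $s$ is killed by an invariant operator of order one, so $s\in\cK$. After rescaling by $s$, we may take $\rho$ constant. The same description holds for $Z^*$.

By Lemma \ref{lem:galois}, a submodule of $\cF_0\otimes W_\la$ determines an admissible subspace $U$. Conversely, $U$ gives the submodule spanned by the vectors $f^{-1}bv$, where $v\in U$ and the monomial $f$ have the same weight. Suppose that $N_+$ acts trivially on an admissible subquotient $U/U'$. Choose a basis of $U/U'$ made of common eigenvectors of $H^\sigma$ and $\sigma$. By (\ref{eq:Dg}), the corresponding module is a direct sum of one dimensional modules with the same weights as $U/U'$.

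{\em Step 3. The first subspace that is not thin.} Fix composition series of $Z^*$ and $Z'$ over $\cK$. The increasing filtrations $(Z/Z_k)^*$ and $Z'_k$ induce a chain of admissible subspaces $0=U_0\subset\cdots\subset U_l=W_\la$ in each factor. At step $k$ exactly one chain grows. It belongs to $Z^*$ if $\ep_k=1$ and to $Z'$ if $\ep_k=-1$. It gains one dimension, of weight $\ep_k\mu_k$.

Since $\mu_1\ne0$, some $W_\la$ is nontrivial, and it is not thin. Let $k$ be the first step at which some $U_k$ is not thin. By Lemma \ref{lem:thin}, $U_k$ has a two dimensional subquotient with trivial $N_+$-action and weights $\nu\ne\nu'$, whose line misses $-\Gamma$. By Step 2 and Lemma \ref{lem:line}, this line contains $\ep_k\mu_m$ for some $m<k$ with $\ep_m=-\ep_k$. But $\ep_m\mu_m$ is a weight of a thin subspace $U_m$. So $\ep_k\mu_m\in-\Gamma$, a contradiction.
\end{proof}

\begin{remark}
Lemma \ref{lem:line} explains the shape of the $B^{(1)}_n$ and $D^{(1)}_n$ operators. The two middle weights of the vector representation form a split pair. The inverse factor, of weight zero, is the required point on the line through them.
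\end{remark}

\appendix
\section{Proof of Proposition \ref{pr:miura}}\label{app:proof}

Let $\gamma_i(x)=\langle v_i^*,E_ixv_i\rangle$. This is the additive character of $N_-$ with $\gamma_i(y_j(t))=\delta_{ij}t$. Fix a large $P$ and put $R(P)=1$. Given $R(p+\hf)$, set $e_i=\gamma_i(R(p+\hf))$ for $i\in\Delta_p$, and define
\[
R'=\prod_{i\in\Delta_p}y_i(-e_i)\cdot R(p+\hf),\qquad
R(p)=\prod_{i\in\Delta_p}y_i(Y_{\bar\imath}(p)^{-1})\cdot M(p)R'M(p)^{-1}.
\]
The element $R'$ lies in the common kernel of the $\gamma_i$, $i\in\Delta_p$. This is the unipotent radical of a parabolic subgroup containing $M(p)$. Hence $R(p)\in N_-(\cY)$. Let $B(p)$ be defined like $\cT(p)$, with $Y_{\bar\imath}(p)+e_i$ in place of $T^{(\bar\imath)}_1(p)$. The identity
\[
\begin{pmatrix}Y+e&-1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\e&1\end{pmatrix}
=\begin{pmatrix}1&0\\Y^{-1}&1\end{pmatrix}\begin{pmatrix}Y&-1\\0&Y^{-1}\end{pmatrix}
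\]
gives $B(p)R(p+\hf)=R(p)M(p)$. By Lemma \ref{lem:w0},
\begin{equation}\label{eq:bruhat}
M(p,p+\kappa)\in R(p)^{-1}\dot w_0N_-\qquad(p+\kappa\le P).
\end{equation}
This determines $R(p)$, since $N_-\cap\dot w_0N_-\dot w_0^{-1}=1$. So $R(p)$ and $B(p)$ do not depend on large $P$.

Next we have
\[
S_iM(p)=\eta_i(p)F_iM(p)-\eta_i(p+\hf)M(p)F_i .
\]
For $i\notin\Delta_p$ both sides vanish, because conjugation by $M(p)$ multiplies $F_i$ by $\eta_i(p)/\eta_i(p+\hf)$. For $i\in\Delta_p$ it is a $2\times2$ computation, using $\eta_i(p+\hf)=Y^2\eta_i(p)=S_iY$ with $Y=Y_{\bar\imath}(p)$. The formula telescopes to the same formula for $M(p,p+\kappa)$. Differentiating the unique decomposition (\ref{eq:bruhat}) then gives (\ref{eq:SR}). It follows that $S_iB(p)=0$.

It remains to identify the minors, for which we use the right negative monomials of \cite{FM}. Let $J_p$ be spanned by the nonconstant monomials in the $Y$'s whose largest argument is at least $p$ and carries only negative exponents. It contains no dominant monomial. It is closed under products, and under multiplication by $Y_a(p')^{\pm1}$ for $p'<p$. By descending induction, the recursion shows that the matrix entries of $R(p)^{\pm1}-1$ lie in $J_p$ in every representation. Hence
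\[
\langle v_i^*,B(p,p')v_i\rangle=\langle v_i^*,M(p,p')R(p')^{-1}v_i\rangle\in\frac{Q_i[p]}{Q_i[p']}+J_{p'} .
\]
The left hand side is killed by the screening operators. By (F1) and (F2), it equals the right hand side of (\ref{eq:KR}). The case $p'=p+\hf$ gives $B(p)=\cT(p)$. \qed

\section{Basic lemmas}\label{app:lemmas}

Let $\cO'$ be $\cR$ or $\cO$. It is a polynomial or Laurent polynomial ring whose variables are permuted by $\phi$ without finite orbits. Let $V$ be a finite dimensional module over $(\mathrm{Frac}\,\cO')[D^{\pm1}]$. A {\em lattice} in $V$ is a finitely generated $\cO'$-submodule $\La$ that spans $V$ and satisfies $D\La=\La$.

\begin{lemma}\label{lem:lattice}
\begin{itemize}
\item[(i)] A nonzero finitely generated ideal $J$ with $\phi^\ep J\subset J$, where $\ep=1$ or $-1$, equals $\cO'$.
\item[(ii)] A lattice is unique if it exists. If $V$ has one, so do its subquotients. For a $\phi$-stable maximal ideal $\mathfrak m$, the functor $V\mapsto\La/\mathfrak m\La$ is exact.
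\end{itemize}
\end{lemma}
\begin{proof}
(i) The generators of $J$ involve finitely many variables. For $0\ne s\in J$ and large $j$, the element $\phi^{\ep j}(s)\in J$ involves none of them. Specialize its variables so that it becomes a nonzero number. This specialization maps $J$ into $J$.

(ii) The ring $\cO'$ is coherent, being the union of Noetherian subrings over which it is flat. So a lattice, its intersection with a submodule and its image in a quotient are finitely presented. The latter two are thus lattices. Consider any finitely presented module with a bijective $\phi$-semilinear map. Its Fitting ideals are finitely generated and $\phi$-stable. By (i) each is $0$ or $\cO'$, so the module is projective. Hence short exact sequences of lattices split over $\cO'$, which gives exactness. For two lattices, $(\La+\La')/\La$ is projective and torsion, hence zero.
\end{proof}

\begin{lemma}\label{lem:thin}
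Let $\g$ be exceptional. Let $U'\subset U\subset W_\la$ be admissible, with $\dim U/U'=1$. Suppose that $U'$ is thin and $U$ is not. Then $U$ has a two dimensional admissible subquotient, with trivial $N_+$-action and weights $\nu\ne\nu'$, such that the line through $\nu$ and $\nu'$ misses $-\Gamma$.
\end{lemma}
\begin{proof}
We have $\la\ne0$. Let $\bar\la$ be its restriction to $H^\sigma$. For $G_2$, label the center of $\Delta=D_4$ by $0$ and the leaves by $1,2,3$. Let $\gamma$ and $\delta$ be the restricted simple roots of the center and of the leaves. They are the long and the short simple root of $G^\sigma$, whose fundamental weights are $2\gamma+3\delta$ and $\gamma+2\delta$. We postpone the case $\g=G_2$, $\bar\la=\gamma+2\delta$ to the end.

{\em Claim. Suppose that distinct weights of an admissible subspace have distinct heights. Then each of its weights $\nu$ lies in $\Gamma$. Moreover $\nu$ has positive height, unless $\g=G_2$, $\nu=0$ and $\bar\la\in\{2\gamma+3\delta,2\gamma+4\delta\}$.}

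Take $v\ne0$ of weight $\nu$ in the subspace, and a longest word with $E_{i_1}\cdots E_{i_m}v\ne0$. This vector has weight $\bar\la$, so $\nu=\bar\la-\sum_j\bar\alpha_{\bar\imath_j}$. The partial products give weights of prescribed heights. Hence all words of length $m$ that do not kill $v$ have the same projection $(\bar\imath_1,\ldots,\bar\imath_m)$. Cut the word into maximal blocks of letters with equal projection. The generators within a block commute.

Suppose that there is at most one block. Then for some $\mu\in[\la]$, each letter $i$ occurs at most as often as the coefficient of $\varpi_i$ in $\mu$. So $\nu$ is a nonempty sum of terms $\bar\varpi_a$ and $\bar\varpi_a-\bar\alpha_a$, where $\bar\varpi_a$ is a restricted fundamental weight. These lie in $\Gamma$ and have positive height.

Suppose that there are at least two blocks. Letters in neighboring blocks are adjacent in $\Delta$, since otherwise a commutation would change the projection. For $i\sim j$, the three terms of the Serre relation have different projections. So none of $iij$, $iji$, $jii$ can occur, in any ordering of the blocks. Consequently no block repeats a letter, and the two neighbors of a one letter block are disjoint.

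For $E_n$ the word is thus a path in $\Delta$, and $m\le7$. For $F_4$ it is a path in $E_6$ or a segment of $2,4,\{3,5\},4,2$ in the numbering of \cite{Bo}, and $m\le6$. Every nonzero dominant weight of $E_6$, $E_7$ or $E_8$ has height at least $8$. This proves the claim in these cases.

For $G_2$ the word alternates between $0$ and sets of leaves. Successive sets are disjoint, and a set between two $0$'s has at least two elements. So there are at most two $0$'s and at most four leaves. If the word starts with $0$, there are at most three leaves. It does start with $0$ when $\bar\la=2\gamma+3\delta$. Every remaining $\bar\la$ is at least $2\gamma+4\delta$ coefficientwise. The claim follows.

By the claim, $U$ has two weights $\nu\ne\nu'$ of equal height, and we may take $\nu$ to be a weight of $U'$. This height is positive. Otherwise the claim for $U'$ gives $\g=G_2$ and $|\bar\la|^2\le4|\delta|^2$. But then $\nu'$ is a nonzero integer multiple of $\gamma-\delta$, so $|\nu'|^2\ge7|\delta|^2$, which is impossible for a weight of $W_\la$. The part of $U$ of this height is a subquotient with trivial $N_+$-action, and it contains the required plane.

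Finally let $\g=G_2$ and $W_\la=V_1\oplus V_2\oplus V_3$. The weights are $0$, $\pm\delta$, $\pm(\gamma+\delta)$ and $\pm(\gamma+2\delta)$. Since $U$ is not thin, it has a weight of negative height. Applying the $E_i$, we find in $U$ a nonzero vector $v$ of weight $-\delta$. Put $u_i=F_0F_iv_i$, and write $v=\sum_ic_iF_jF_ku_i$ with $\{i,j,k\}=\{1,2,3\}$. Then $E_jE_kv=c_iu_i$. So $U$ contains some $u_i$. Being admissible, it contains all the $u_i$, $F_iv_i$ and $v_i$. Let $U^{(1)}$ be spanned by $u_1+u_2+u_3$, the $F_iv_i$ and the $v_i$. Let $U^{(2)}$ be spanned by the $v_i$ and a $\sigma$-stable plane in $\sum_i\C F_iv_i$ containing $\sum_iF_iv_i$. Then $N_+$ acts trivially on $U^{(1)}/U^{(2)}$, whose weights are $\delta$ and $\gamma+\delta$. The line $\delta+\mathbb R\gamma$ misses $-\Gamma$.
\end{proof}

\begin{thebibliography}{KOSY}

\bibitem[Bi]{Bi} Y. Bi,
\textit{Generalized minors, $F$-polynomials and $q$-characters of Kirillov-Reshetikhin modules}, arXiv:2612.26077.

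\bibitem[Bo]{Bo} N. Bourbaki,
\textit{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris (1968).

\bibitem[D]{D} M. Demazure,
\textit{Automorphismes et d\'eformations des vari\'et\'es de Borel},
Invent. Math. {\bf 39} (1977) 179--186.

\bibitem[ESV]{ESV} S. Ekhammar, H. Shu and D. Volin,
\textit{Extended systems of Baxter Q-functions and fused flags I: simply-laced case}, arXiv:2008.10597.

\bibitem[FL]{FL} L. Francone and B. Leclerc,
\textit{An introduction to $(G,c)$-bands}, arXiv:2508.19066.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin,
\textit{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras},
Comm. Math. Phys. {\bf 216} (2001) 23--57.

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin,
\textit{The $q$-characters of representations of quantum affine algebras and deformations of ${\mathcal W}$-algebras},
Contemp. Math. {\bf 248} (1999) 163--205.

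\bibitem[FRS]{FRS} E. Frenkel, N. Reshetikhin and M. A. Semenov-Tian-Shansky,
\textit{Drinfeld-Sokolov reduction for difference operators and deformations of ${\mathcal W}$-algebras I},
Comm. Math. Phys. {\bf 192} (1998) 605--629.

\bibitem[FO]{FO} R. Fujita and S.-j. Oh,
\textit{Q-data and representation theory of untwisted quantum affine algebras},
Comm. Math. Phys. {\bf 384} (2021) 1351--1407.

\bibitem[H]{H} D. Hernandez,
\textit{The Kirillov-Reshetikhin conjecture and solutions of $T$-systems},
J. Reine Angew. Math. {\bf 596} (2006) 63--87.

\bibitem[KOSY]{KOSY} A. Kuniba, M. Okado, J. Suzuki and Y. Yamada,
\textit{Difference $L$ operators related to $q$-characters},
J. Phys. A {\bf 35} (2002) 1415--1435, arXiv:math/0109140.

\bibitem[L]{L} C.-h. Lee,
\textit{Linear recurrence relations in $Q$-systems and difference $L$-operators}, arXiv:1412.1638.

\bibitem[N]{N} H. Nakajima,
\textit{$t$-analogs of $q$-characters of Kirillov-Reshetikhin modules of quantum affine algebras},
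Represent. Theory {\bf 7} (2003) 259--274.

\bibitem[PV]{PV} V. L. Popov and E. B. Vinberg,
\textit{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. {\bf 55}, Springer (1994).

\bibitem[PS]{PS} M. van der Put and M. F. Singer,
\textit{Galois theory of difference equations}, Lecture Notes in Math. {\bf 1666}, Springer (1997).

\bibitem[Sc]{Sc}
\textit{Screening operators and Lie algebra symmetry of $q$-characters}, preprint, arXiv:2612.29346.

\bibitem[SS]{SS} M. A. Semenov-Tian-Shansky and A. V. Sevostyanov,
\textit{Drinfeld-Sokolov reduction for difference operators and deformations of ${\mathcal W}$-algebras II},
Comm. Math. Phys. {\bf 192} (1998) 631--647.

\bibitem[Sp]{Sp} T. A. Springer,
\textit{Regular elements of finite reflection groups},
Invent. Math. {\bf 25} (1974) 159--198.

\bibitem[T]{T} Z. Tsuboi,
\textit{Difference $L$ operators and a Casorati determinant solution to the $T$-system for twisted quantum affine algebras}, arXiv:0911.5368.

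\bibitem[Z]{Z} A. M. Zeitlin,
\textit{The $q$-Miura transformation and fundamental $q$-characters}, arXiv:2611.40362.

\end{thebibliography}
\end{document}
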